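\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\LL{{\cal L}}
\def\A{{\cal A}}
\def\E{{\cal E}}
\def\FF{{\cal F}}
\def\U{{\cal U}}
\def\Mr{{\cal M}_{\rho}}
\def\An{{\mathsf A}}
\def\hh{{\mathsf h}}
\def\ex{{\rm e}}
\def\e{\epsilon}
\def\Ent{{\rm Ent}}

\begin{document}

\title{Large deviations and the Dirichlet problem for the
asymmetric zero-range process without monotonicity.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a full large deviation principle for the occupation measure of the
stationary zero-range process with nonzero drift on $\Z^d$, $d\ge3$. The jump
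rate is Lipschitz and grows linearly, but need not be monotone. The rate
function is the Donsker-Varadhan functional, restricted to the measures with
finite Dirichlet form and the prescribed density at infinity. We also obtain
the principal Dirichlet eigenvalue, and its variational formula, for every
local pattern. An estimate on the flux of entropy replaces monotonicity.
\end{abstract}

{\em Running head}: Large deviations for asymmetric zero range.

\section{Introduction}
This paper deals with the long-time large deviations of the asymmetric
zero-range process (AZRP) on $\Z^d$, observed in a finite window. The simplest
such deviation is to avoid a given pattern. Its cost is the principal
eigenvalue of the generator $\LL$ with a Dirichlet condition on the pattern.
Our aim is to establish the Donsker-Varadhan theory \cite{dv} for this
infinite, conservative and non-reversible system.

In the AZRP, a site holding $k$ particles releases one of them at rate $g(k)$,
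and this particle jumps by $z$ with probability $p(z)$. Throughout the paper
$d\ge3$, the drift $v=\sum_z zp(z)$ is nonzero, and $g$ is Lipschitz and
comparable to $k$; the precise hypotheses are in Section~\ref{sec-zero}. The
process $\{\eta_t\}$ starts from the invariant product measure $\nu=\nu_\rho$
of density $\rho>0$.

A {\it pattern} is an event $\A$ depending on finitely many sites, for instance
a spot of high density, or a large difference of density between two regions.
We study its hitting time and, more generally, the occupation measure:
\[
\tau:=\inf\{t:\eta_t\in\A\},\qquad
\pi_t:=\frac1t\int_0^t\delta_{\eta_s}\,ds .
\]

When both $g$ and $\A$ are increasing, FKG's inequality and subadditivity show
that $\lambda(\rho)=-\lim t^{-1}\log P_\nu(\tau>t)$ exists. In this setting,
Asselah and Castell \cite{ac} studied the positivity of $\lambda(\rho)$ and the
quasi-stationary measures, and Asselah \cite{as} gave a finite volume
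approximation and a variational formula. Asselah and Ferrari \cite{af} obtained
finer asymptotics for independent walks. Large deviations of occupation times
are known for independent particles \cite{cg,dv87,lee}, for the symmetric
exclusion process \cite{landim,cll}, and, on the diffusive scale, for the
symmetric zero-range process in dimension one \cite{st}.

All these results rely on monotonicity, on independence or on reversibility.
Without these properties, even the existence of $\lambda(\rho)$ is in question.
We know of no large deviation principle for the occupation measure of an
interacting conservative system with drift in infinite volume.

Three definitions are needed to state our results. Let $g_x(\eta)=g(\eta(x))$
and $\gamma=\nu(g_x)$. For a probability $\mu$ on $\Omega=\N^{\Z^d}$ with all
$\mu(g_x)$ finite, define the finite measure $\mu_x$ by
\[
\mu_x(F):=\int g_x(\eta)F(\eta-\delta_x)\,d\mu(\eta).
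\]
The measure $\nu$ is characterized by $\nu_x=\gamma\nu$ for all $x$. With the
Hellinger distance $\hh(\alpha,\beta)^2=\int(\sqrt{d\alpha}-\sqrt{d\beta})^2$,
set
\[
D(\mu):=\sum_{x,y}p(y-x)\,\hh(\mu_x,\mu_y)^2,\qquad
\Mr:=\Big\{\mu:\ D(\mu)<\infty,\ \lim_{|x|\to\infty}\hh(\mu_x,\gamma\mu)=0\Big\}.
\]
If $\mu=f\nu$, then $D(\mu)$ is twice the Dirichlet form of $\sqrt f$. However,
measures of $\Mr$ may be singular with respect to $\nu$. Finally, the
Donsker-Varadhan functional is
\[
I(\mu):=\sup\Big\{-\int\ex^{-F}\LL\ex^{F}\,d\mu:\ F\text{ bounded and local}\Big\}.
\]
We set $I_\rho=I$ on $\Mr$, and $I_\rho=+\infty$ elsewhere.

\begin{theorem}\label{th-ldp}
The function $I_\rho$ is convex, has compact level sets in the weak topology,
and vanishes only at $\nu$. For every Borel set $\cal B$ of probabilities on
$\Omega$,
\[
-\inf_{{\cal B}^\circ}I_\rho\le
\liminf_{t\to\infty}\frac1t\log P_\nu(\pi_t\in{\cal B})\le
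\limsup_{t\to\infty}\frac1t\log P_\nu(\pi_t\in{\cal B})\le
-\inf_{\overline{\cal B}}I_\rho .
\]
\end{theorem}

For a pattern $\A$, possibly empty, and a bounded local function $V$, consider
the killed semi-group
$\bar S_t\psi(\eta)=E_\eta[\psi(\eta_t)\exp(\int_0^tV(\eta_s)ds);\tau>t]$.

\begin{theorem}\label{th-dir}
For every pattern $\A$ and every bounded local $V$,
\begin{equation}\label{eq-dir}
\lim_{t\to\infty}\frac1t\log\nu(\bar S_t1)
=\lim_{t\to\infty}\frac1t\log\|\bar S_t\|_{L^2(\nu)\to L^2(\nu)}
=\sup_{\mu(\A)=0}\{\mu(V)-I_\rho(\mu)\}.
\end{equation}
In particular, for every nonempty pattern, $\lambda(\rho)$ exists and
\[
\lambda(\rho)=\inf\{I(\mu):\ \mu\in\Mr,\ \mu(\A)=0\}>0 .
\]
\end{theorem}

We denote by $\Psi(V)$ the supremum in (\ref{eq-dir}) when $\A=\emptyset$. Let
$\LL_N$ be the generator of the process in $\Lambda_N=[-N,N]^d$ with reservoirs
of density $\rho$, as in \cite{as}, and let
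$\Psi_N(V)=\lim t^{-1}\log\|\ex^{t(\LL_N+V)}\|_{L^2(\nu)\to L^2(\nu)}$.

\begin{theorem}\label{th-fin}
For every bounded local $V$, $\lim_{N\to\infty}\Psi_N(V)=\Psi(V)$.
\end{theorem}

The main difficulty lies in the lower bounds. To imitate $\mu$ near the origin
during a time $t$, one prepares $\mu$ in a box of side of order $t$, and then
pays $I(\mu)$ per unit time. The preparation must cost $o(t)$, whereas the
condition $D(\mu)<\infty$ allows a cost almost as large as $t^2$. The next
result closes this gap. We denote by $I^*$ the functional of the process with
reversed jumps.

\begin{theorem}\label{th-key}
Let $\mu\in\Mr$. Then $I(\mu)=I^*(\mu)$. If $I(\mu)<\infty$, then for every
$\e>0$,
\begin{equation}\label{eq-key}
\lim_{L\to\infty}\sup\{\mu(B):\ B\text{ depends on }\Lambda_L,\
\nu(B)\le\ex^{-\e L}\}=0 .
\end{equation}
\end{theorem}

The proof, in Section~\ref{sec-flux}, goes as follows. Take a cylinder parallel
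to the drift. The entropy carried by its last layer is comparable to the flux
of entropy through its front face. By stationarity, this flux is bounded by
what enters through the side and through the back face. The drift is tangent to
the side, so that only a diffusive term remains there. The back face is compared
with many of its lateral translates, and thus receives a small fraction of the
entropy of a larger cylinder. For cylinders of radius $r$ and length $r^2$, all
errors are summable over the scales, and we obtain a contraction.

Theorem~\ref{th-dir} is deduced in Section~\ref{sec-dir}. For
Theorem~\ref{th-ldp} we must also perform several deviations in succession. In
Section~\ref{sec-glue}, we show that the jump law may be changed far from the
origin as long as the drift is kept. We use this freedom to make backward
jumps rare, so that what one deviation leaves downstream cannot disturb the
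next one. Theorems~\ref{th-ldp} and~\ref{th-fin} follow in
Section~\ref{sec-ldp}.

Several tools are borrowed. The cost of a flow is that of \cite{bfg}.
Bounding the boundary terms of an entropy balance by the dissipation goes back
to Holley and Stroock \cite{hs}. The zero-range form is viewed as a sum of
one-particle forms in \cite{hesa}, and the exponential weights of
Lemma~\ref{lem-sweep} are those of Davies \cite{davies}.
Theorem~\ref{th-key} was suggested by Babenko's theorem \cite{babenko} on
viscous flows past an obstacle.

We do not treat $d=2$, nor the sublinear rates allowed in \cite{ac,as}. In
$d=1$, formula (\ref{eq-dir}) is false. For independent walks with $p(1)=1$ and
$\A=\{\eta(0)\ge1\}$, one has $\lambda(\rho)=\rho$. On the other hand,
$\mu(\A)=0$ forces a zero current through every bond, whence
$I_\rho(\mu)=\infty$.

\section{Notations and preliminaries.}
\subsection{The zero-range process.}\label{sec-zero}
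We assume the following.
\begin{itemize}
\item[(i)] $p$ is a finitely supported probability on $\Z^d\setminus\{0\}$, its
support generates the group $\Z^d$, and $v\ne0$.
\item[(ii)] $g(0)=0$, and for some $\Delta<\infty$ and all $k$,
$|g(k+1)-g(k)|\le\Delta$ and $g(k)\ge k/\Delta$.
\end{itemize}
The marginal of $\nu$ is $\theta(k)\propto\gamma^k/(g(1)\cdots g(k))$.
Brackets and norms without index refer to $L^2(\nu)$. For $U\subset\Z^d$,
$\FF_U$ is the $\sigma$-field of the sites of $U$, and $\alpha^U$ is the
marginal on $\N^U$ of a measure $\alpha$.

An {\it edge} is a pair $e=(x,y)$ with $p_e:=p(y-x)>0$. In any formula
involving $e$, the letters $x,y$ denote its endpoints. Paths may use edges in
both directions. We write $\An_xF(\eta)=F(\eta+\delta_x)$ and
$\nabla_eF=\An_yF-\An_xF$, so that
\[
\LL F(\eta)=\sum_ep_e\,g_x(\eta)\,(\nabla_eF)(\eta-\delta_x).
\]

A function on the edges is {\it balanced} if, at each site, its sums over
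incoming and outgoing edges agree. A {\it kernel} is a positive bounded
balanced function $q$. Under the generator $\LL_N^q$ on $\N^{\Lambda_N}$, a
particle jumps along $e$ at rate $q_eg_x$ if $x\in\Lambda_N$ and $q_e\gamma$
otherwise; the sites outside $\Lambda_N$ are not recorded. Thus
$\LL_N=\LL_N^p$. For bounded functions on $\N^{\Lambda_N}$,
\begin{equation}\label{eq-form}
\langle\varphi,\LL_N^q\psi\rangle=
\gamma\sum_eq_e\langle\An_x\varphi,\nabla_e\psi\rangle .
\end{equation}
Hence $\nu$ is invariant, and the adjoint is obtained by reversing the edges.
The rates grow linearly, which justifies all the differentiations of
semi-groups acting on bounded functions performed below.

\begin{lemma}\label{lem-couple}
Let $w>0$ satisfy $\sum_yq_{(x,y)}(w_x+w_y)\le\Theta w_x$ for all $x$. Let
$V,\psi$ be bounded functions on $\N^{\Lambda_N}$ depending only on sites where
$w\ge1$. Then $u_t=\ex^{t(\LL_N^q+V)}\psi$ satisfies
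\[
|\An_xu_t-u_t|\le2\|\psi\|_\infty\,\ex^{(\Delta\Theta+\sup V)t}\,w_x .
\]
\end{lemma}
\begin{proof}
Couple two copies so that they jump together as often as possible. Only one of
them jumps along $e$ at rate at most $\Delta q_e|\eta(x)-\eta'(x)|$. Hence
$\ex^{-\Delta\Theta t}\sum_zw_z|\eta_t(z)-\eta'_t(z)|$ is a supermartingale. If
$\eta'_0=\eta_0+\delta_x$, the copies thus differ on $\{w\ge1\}$ before time
$t$ with probability at most $\ex^{\Delta\Theta t}w_x$.
\end{proof}

With $w_x=C\ex^{-|x|}$, we obtain for $u_t=\ex^{t(\LL_N+V)}1$
\begin{equation}\label{eq-lip}
|\An_xu_t-u_t|\le C\ex^{Ct-|x|},
\end{equation}
where $C$ depends on $V$ only through its support and an upper bound. Couple
in the same way the processes in $\Lambda_N$ and $\Lambda_{N+1}$, started from
the same configuration of law $\nu$. Their entrance rates into $\Lambda_N$ add
to the weighted distance a source of mean $O(N^{d-1}\ex^{-N})$. Hence the
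finite volume processes $\eta^N$ converge, and for finite $S$,
\begin{equation}\label{eq-cone}
P(\eta^N\ne\eta\text{ somewhere on }S\times[0,t])\le C_S\,\ex^{Ct-N/2}.
\end{equation}
This is the usual construction of the AZRP \cite{liggett,andjel}; it uses only
the Lipschitz bound on $g$.

\subsection{Flows and their costs.}
Let $\ell(s)=s\log s-s+1$. For finite measures, set
\begin{equation}\label{eq-dual}
\E(\alpha|\beta):=\int\ell\Big(\frac{d\alpha}{d\beta}\Big)d\beta
=\sup\{\alpha(G)-\beta(\ex^G-1):\ G\text{ bounded and local}\}.
\end{equation}
We recall that $\hh^2\le\E$. Both quantities are jointly convex, and are the
increasing limits of their values on finite marginals.

Set $a_\mu(x)=\hh(\mu_x,\gamma\mu)$. Since
$|a_\mu(x)-a_\mu(y)|\le\hh(\mu_x,\mu_y)$, Sobolev's inequality on $\Z^d$ gives,
for $\mu\in\Mr$,
\begin{equation}\label{eq-sob}
\|a_\mu\|^2_{\ell^{2d/(d-2)}}\le CD(\mu),\qquad\text{and hence}\qquad
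\sup_x\mu(g_x)\le C(1+D(\mu)).
\end{equation}

A {\it flow} is a family $J=(J_e)$ of finite measures on $\Omega$. One should
think of $J_e(d\eta)$ as the frequency of jumps from $\eta+\delta_x$ to
$\eta+\delta_y$. The flow is {\it stationary} if $\sum_eJ_e(\nabla_eF)=0$ for
all bounded local $F$. Its forward and backward costs, relative to $\mu$, are
\[
c_e=\E(J_e|p_e\mu_x),\quad c_e^*=\E(J_e|p_e\mu_y),\qquad
K=\sum_ec_e,\quad K^*=\sum_ec_e^* .
\]
Reversing the edges exchanges $K$ and $K^*$. By the triangle inequality,
\begin{equation}\label{eq-DK}
D(\mu)\le2(K+K^*).
\end{equation}

\begin{lemma}\label{lem-flow}
$I(\mu)$ is the minimum of $K$, and $I^*(\mu)$ the minimum of $K^*$, over the
stationary flows.
\end{lemma}
\begin{proof}
Taking $G=\nabla_eF$ in (\ref{eq-dual}) gives $I(\mu)\le K$. Assume
$I(\mu)<\infty$. The set $\cal K$ of all flows with $K\le I(\mu)$ is convex. It
is compact in the product of the weak $L^1(\mu_x)$ topologies, by uniform
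integrability. Fix $F$, and set
\[
j(s)=-\sum_ep_e\mu_x(\ex^{s\nabla_eF}-1)\le I(\mu),\qquad
J_e^s=p_e\ex^{s\nabla_eF}\mu_x .
\]
Then $\sum_eJ^s_e(\nabla_eF)=-j'(s)$, and $J^s$ has cost $j(s)-sj'(s)$. Thus
$J^0\in\cal K$, and $J^s\in\cal K$ whenever $s\ge0$ and $j'(s)\ge0$. As $j$ is
concave and bounded above, it follows that
$\max_{\cal K}\sum_eJ_e(\nabla_eF)\ge0$. By the minimax theorem \cite{fan}, a
single $J\in\cal K$ satisfies $\sum_eJ_e(\nabla_eF)\ge0$ for all $F$. This flow
is stationary.
\end{proof}

\begin{lemma}\label{lem-comp}
Let $\mu^n\in\Mr$ with $D(\mu^n)$ bounded, and let $J^n$ be flows such that
$\sum_eJ^n_e(\nabla_eF)\to0$ for every bounded local $F$. Let $K_n,K_n^*$ be
their costs, summed over the edges of centered boxes whose sides tend to
infinity. If $K_n+K_n^*$ is bounded, then along a subsequence
$\mu^n\to\mu\in\Mr$, with
\[
I(\mu)\le\liminf K_n\qquad\text{and}\qquad I^*(\mu)\le\liminf K_n^* .
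\]
\end{lemma}
\begin{proof}
Tightness follows from (\ref{eq-sob}). By Fatou's lemma on finite marginals, a
limit $\mu$ has $\mu(g_x)<\infty$, $D(\mu)<\infty$ and
$a_\mu\in\ell^{2d/(d-2)}$. Thus $\mu\in\Mr$.

By dominated convergence, it suffices to test $I(\mu)$ on local functions $F$
of $\eta\wedge k$, $k\in\N$. For $m\ge k$, let
$G_e=1_{\{\eta(x)\le m\}}\nabla_eF$. It equals $\nabla_eF$ outside
$B=\{\eta(x)>m,\eta(y)<k\}$, and $\mu^n_y(B)\le Ck/m$. By (\ref{eq-dual}),
$sJ^n_e(B)\le K_n^*+\ex^s\mu_y^n(B)$ for all $s>0$ and large $n$. Hence
$\limsup_nJ_e^n(B)\to0$ as $m\to\infty$. Now
\[
K_n\ge\sum_eJ_e^n(G_e)-\sum_ep_e\mu^n_x(\ex^{G_e}-1),
\]
and the last sum is the $\mu^n$-integral of a bounded local function. We let
$n$ and then $m$ tend to infinity. The bound on $I^*$ is symmetric.
\end{proof}

We shall also need a truncated entropy. For $M\ge8$, let $\ell_M=\ell$ on
$[0,M]$, and $\ell_M(s)=s\log M-M+1$ for $s>M$. This function is convex, and
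uniformly in $M$,
\begin{equation}\label{eq-lM}
\ell_M(s)\asymp(\sqrt s-1)^2\big(1+\log_+(s\wedge M)\big).
\end{equation}
On a countable space, let
$\E_M(\alpha|\beta)=\sum_\xi\beta(\xi)\ell_M(\alpha(\xi)/\beta(\xi))$, where a
term with $\beta(\xi)=0$ equals $\alpha(\xi)\log M$. By (\ref{eq-lM}),
$s\ell_M'(s)^2\le C\ell_M(s)\log M$. Hence $t\mapsto\ell_M(t^2)^{1/2}$ has
Lipschitz constant $C\sqrt{\log M}$, and for $\beta>0$,
\begin{equation}\label{eq-EM}
\big|\E_M(\alpha|\beta)^{1/2}-\E_M(\alpha'|\beta)^{1/2}\big|
\le C\sqrt{\log M}\ \hh(\alpha,\alpha').
\end{equation}

\subsection{A discrete divergence theorem.}
Let $\phi$ be a function on sites or on edges, and $\Sigma\subset\R^d$. We
write $\phi[\Sigma]$ for the sum of $\phi$ over the sites or edges {\it near}
$\Sigma$, that is within a distance $R$. Like the constants $c$ and $C$, the
distance $R$ may change from line to line; it depends only on $p$.

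\begin{lemma}\label{lem-div}
Let $\U\subset\R^d$ be a cylinder or a half-space, with outer normal $\bf n$,
and let $U=\U\cap\Z^d$. Let $\phi$ be a finitely supported function on $\Z^d$,
with multilinear interpolation $\bar\phi$, and set
$|d\phi|_e=|\phi(y)-\phi(x)|$. Then
\[
\Big|\sum_ep_e\big(1_U(x)-1_U(y)\big)\phi(x)
-\int_{\partial\U}(v\cdot{\bf n})\,\bar\phi\Big|\le C\,|d\phi|[\partial\U].
\]
\end{lemma}
\begin{proof}
The sum equals $\sum_zp(z)\sum_{x\in U}(\phi(x)-\phi(x-z))$. The integral over
$\U$ of the interpolating function attached to $x$ equals $1_U(x)$, unless $x$
is near $\partial\U$. Up to the stated error, the inner sum is therefore
\[
\int_\U\big(\bar\phi(u)-\bar\phi(u-z)\big)du
=\int_0^1\!ds\int_{\partial\U}(z\cdot{\bf n})\,\bar\phi(\cdot-sz).
\]
Replacing $\bar\phi(\cdot-sz)$ by $\bar\phi$ produces the same kind of error,
since $\partial\U$ has bounded area in each unit ball.
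\end{proof}

\section{Entropy flux: Proof of Theorem~\ref{th-key}.}\label{sec-flux}
\begin{proposition}\label{prop-key}
Let $\mu\in\Mr$, and let $J$ be a stationary flow with $K<\infty$ and
$K\le K^*\le\infty$. Then $K^*=K$, and (\ref{eq-key}) holds.
\end{proposition}
Reversing the edges does not change $\Mr$. Thus, the proposition implies that
$K=K^*$ for every stationary flow, and Theorem~\ref{th-key} follows from
Lemma~\ref{lem-flow}.

We fix $\mu$, $J$ and a finite $K'\in[K,K^*]$. The numbers
$d_e:=c_e+\hh(\mu_x,\mu_y)^2$ are summable. For a large integer $L$, set
\[
W=\Lambda_{L^{23}},\qquad n_0=L|W|,\qquad T=n_0^2,\qquad M=n_0^5 .
\]
In this section $U,U'$ denote nonempty sets such that every edge meeting them
lies in $W$. The symbol $o(1)$ refers to $L\to\infty$, uniformly in these sets.

\subsection{Removing large occupation numbers.}
The bound (\ref{eq-sob}) controls only the first moment of $\mu$, which is not
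enough to make its entropy finite. We therefore start by modifying $\mu$ and
$J$.

\begin{lemma}\label{lem-trunc}
There are a probability $\tilde\mu$ and finite measures
$(\tilde J_e)_{e\subset W}$ on $\N^W$ with the following properties, where
$\tilde f_U=d\tilde\mu^U/d\nu^U$ and $H(U)=\nu(\tilde f_U\log\tilde f_U)$.
\begin{itemize}
\item[(a)] For each fixed $e$, the measures $\tilde\mu-\mu^W$,
$\tilde\mu_y-\mu_y^W$ and $\tilde J_e-J_e^W$ tend to $0$ in total variation.
\item[(b)] The costs $\tilde c_e=\E(\tilde J_e|p_e\tilde\mu_x)$ satisfy
$\sum_{e\subset W}(\tilde c_e-c_e)_+=o(1)$.
\item[(c)] $\hh(\tilde J_e,p_e\tilde\mu_x)^2+\hh(\tilde J_e,p_e\tilde\mu_y)^2
\le C(d_e+1/T)$.
\item[(d)] $\log\tilde f_U$ is bounded, and
$\sum_e\tilde J_e(\nabla_e\log\tilde f_U)=o(1)$.
\item[(e)] In each variable, $\tilde f_U$ is constant on $[M,\infty)$. For
$z\in W\setminus U$, we have $\tilde\mu_z^U\le M\gamma\tilde\mu^U$.
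\item[(f)] $H(U)\le C|U|^{2/d}\log L$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf Step 1.} We construct the measures. Consider the Markov chain $\xi_t$ on
$\N^W$, started from $\mu^W$, which for each edge $e$ meeting $W$ jumps from
$\xi+\delta_x$ to $\xi+\delta_y$ at rate $J_e^W(\xi)/\mu^W(\xi+\delta_x)$. Here
$\delta_z=0$ for $z\notin W$. The flow is stationary, and its total mass on
these edges is at most $C|W|$, by (\ref{eq-dual}) and (\ref{eq-sob}). Hence the
chain does not explode and is stationary.

Let $\cal G$ be the event that there are at most $n_0$ particles at times $0$
and $T$, and at most $n_0^4$ in between. The mean number of jumps is at most
$C|W|T$, so $\pi:=P({\cal G})\to1$ by Markov's inequality. Let $\hat\mu$ and
$\hat J_e$ be the mean occupation measure and the mean frequencies of jumps
during $[0,T]$, conditioned on $\cal G$. We set
\[
\tilde\mu=\Big(1-\frac1T\Big)\hat\mu+\frac1T\,\nu^W,\qquad
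\tilde J_e=\Big(1-\frac1T\Big)\hat J_e+\frac1T\,\gamma p_e\nu^W .
\]
Property (e) is clear. By convexity, it is enough to prove (a), (b), (c) and
(f) for $(\hat\mu,\hat J)$.

\noindent{\bf Step 2.} We prove (a)--(d). Let $k=d\hat\mu/d\mu^W\le1/\pi$, so
that $\hat\mu_z=(\An_zk)\mu_z^W$ for $z\in W$. We apply Jensen's inequality,
under $P(\cdot|{\cal G})$, to the exponential supermartingales of the jumps of
the chain and of its time reversal. With (\ref{eq-dual}), this gives
\begin{equation}\label{eq-cond}
\sum_e\E\big(\hat J_e\big|(\An_xk)J_e^W\big)\le\frac1T\log\frac1\pi,\qquad
\sum_e\E\big(\hat J_e\big|(\An_yk)J_e^W\big)\le\frac1T\log\frac1\pi .
\end{equation}
Since $\hh(J_e,p_e\mu_x)^2+\hh(J_e,p_e\mu_y)^2\le Cd_e$ and $k\le2$, the
triangle inequality yields (c). Also, $k\to1$ boundedly in $\mu$-probability,
and $J_e\ll\mu_x$. Thus (\ref{eq-cond}) yields (a).

For (b), let $r=dJ_e^W/d(p_e\mu^W_x)$. We have
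\[
\E(\hat J_e|p_e\hat\mu_x)=\E\big(\hat J_e\big|(\An_xk)J_e^W\big)
+\hat J_e(\log r)-p_e\hat\mu_x(r-1).
\]
Write the same identity with ${\cal G}^c$ in place of $\cal G$, and average the
two with weights $\pi$ and $1-\pi$. The last two terms average to
$\E(J_e^W|p_e\mu_x^W)\le c_e$. By (\ref{eq-cond}) and its analogue for
${\cal G}^c$, we get $\pi\E(\hat J_e|p_e\hat\mu_x)\le c_e+\iota_e$, with
$\iota_e\ge0$ and $\sum\iota_e\le(\log2)/T$. This proves (b).

For (d), note that
$\sum_e\hat J_e(\nabla_eF)=T^{-1}E[F(\xi_T)-F(\xi_0)|{\cal G}]$, and that the
flow $\gamma p_e\nu$ is stationary. If $\xi$ has at most $n_0$ particles, then
\[
1/T\le\tilde f_U(\xi)\le1/\nu^U(\xi)\le\exp(Cn_0\log n_0).
\]
We conclude since $T=n_0^2$.

\noindent{\bf Step 3.} We prove (f). Let $f$ be $d\mu^U/d\nu^U$ multiplied by
the indicator of $\{\max_U\eta\le n_0^4\}$. The tensorization of entropy,
Lemma~\ref{lem-site}(iii) of the Appendix and (\ref{eq-lM}) give
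\[
\Ent_\nu(f)\le C\log M\sum_{z\in U}\big\|\sqrt{\An_zf}-\sqrt f\big\|^2
\le C\log M\sum_{z\in U}\big(a_\mu(z)^2+\mu(\eta(z)=n_0^4)\big).
\]
By (\ref{eq-sob}) and H\"older's inequality, the last sum is at most
$C|U|^{2/d}$. Since $\hat\mu^U\le2f\nu^U$, the entropy of $\hat\mu^U$ is at
most $2\Ent_\nu(f)+C$.
\end{proof}

\subsection{The entropy balance.}
For sites $z$ and edges $e$ in $W$, define
\[
\phi_U(z)=\E_M(\tilde\mu_z^U|\gamma\tilde\mu^U),\qquad
\Phi_U(e)=\E_M(\tilde J_e^U/p_e|\gamma\tilde\mu^U),\qquad
\e_e=\Big(d_e+\frac1T\Big)\log M .
\]
By convexity, $\phi_U(z)$ increases with $U$. By (\ref{eq-EM}) and (c),
\begin{equation}\label{eq-grad}
\big|\sqrt{\Phi_U(e)}-\sqrt{\phi_U(x)}\big|
+\big|\sqrt{\phi_U(y)}-\sqrt{\phi_U(x)}\big|\le C\sqrt{\e_e}.
\end{equation}
In particular, if a path $\cal P$ in $W$ joins $z$ to $z'$, then
\begin{equation}\label{eq-path}
\phi_U(z)\le2\phi_U(z')+C|{\cal P}|\sum_{e\in\cal P}\e_e .
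\end{equation}
As $\nu$ is a product measure, $H$ is increasing and superadditive. Its
increments are comparable to $\phi$: for $U\subset U'$,
\begin{equation}\label{eq-incr}
c\sum_{z\in U'\setminus U}\phi_U(z)\ \le\ H(U')-H(U)\ \le\
C\sum_{z\in U'\setminus U}\phi_{U'}(z).
\end{equation}
Indeed, the middle term is the mean entropy of the law of the sites of
$U'\setminus U$ given $\FF_U$. The left inequality follows from superadditivity
and Lemma~\ref{lem-site}(ii). The right one follows from tensorization, (e) and
Lemma~\ref{lem-site}(iii).

The {\it flux of entropy} out of $U$ is
\[
{\rm Flux}(U):=\sum_ep_e\big(1_U(x)-1_U(y)\big)\Phi_U(e).
\]

\begin{lemma}\label{lem-bal}
We always have ${\rm Flux}(U)\le K+o(1)$. If $U$ does not meet the centered
ball of radius $\sqrt L$, then ${\rm Flux}(U)\le o(1)$. If $U$ contains this
ball, then ${\rm Flux}(U)\le K-K'+o(1)$.
\end{lemma}
\begin{proof}
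Let $m_z=\gamma(\An_z\tilde f_U)\nu^U$. Thus $m_z=\tilde\mu_z^U$ for $z\in U$,
and $m_z=\gamma\tilde\mu^U$ otherwise. We have
$\nabla_e\log\tilde f_U=\log(m_y/m_x)$, and $p$ is balanced. Hence (d) reads
\[
\sum_{e\text{ meets }U}\E(\tilde J^U_e|p_em_y)
=\sum_{e\text{ meets }U}\E(\tilde J^U_e|p_em_x)+o(1).
\]
On the left, an edge leaving $U$ contributes at least $p_e\Phi_U(e)$. On the
right, an edge with $x\in U$ contributes at most $\tilde c_e$. An edge entering
$U$ contributes at most $p_e\Phi_U(e)+\tilde c_e$ on the right. To see this,
note that $\ell(s)-\ell_M(s)=M\ell(s/M)1_{s>M}$, that $b\mapsto b\ell(a/b)$
decreases on $(0,a]$, and that $\tilde\mu_x^U\le Mm_x$ by (e). Therefore
\[
{\rm Flux}(U)\le\sum_{e\text{ meets }U}\tilde c_e
-\sum_{e\subset U}\E(\tilde J_e^U|p_e\tilde\mu_y^U)+o(1).
\]
The first two claims follow from (b). If $U$ contains the ball, the last sum is
at least $K'-o(1)$, by (a) and (\ref{eq-dual}) applied to finitely many edges.
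\end{proof}

\subsection{Proof of Proposition~\ref{prop-key}.}
Write $x_\parallel=x\cdot v/|v|$, and let $x_\perp$ be the component of $x$
orthogonal to $v$. Let
\[
\U(r,s,b)=\{|x_\perp|\le r,\ -b\le x_\parallel\le s\},
\]
and let $H(r,s,b)$ be the value of $H$ on its lattice points. Let $\kappa$ be a
large multiple of $8$, to be chosen in Step 3. The constants $c,C$ do not
depend on $\kappa$. Set $m=\lfloor\log_\kappa L\rfloor$, and for
$0\le j\le10m$,
\[
r_j=L\kappa^j,\qquad {\cal T}_j=\U(r_j,r_j^2,r_j^2),\qquad
F_j=H(r_j,r_j^2,r_j^2)/r_j^2 .
\]
Since $r_j\le L^{11}$, these cylinders lie well inside $W$. For $1\le j<10m$,
let $\delta_j$ be the sum of $\e_e$ over the edges meeting
${\cal T}_{j+1}\setminus{\cal T}_{j-1}$. These edges are far from the origin,
and $\log M=O(\log L)$. Hence
\begin{equation}\label{eq-delta}
\sum_j\delta_j=o(m),\qquad\text{while}\qquad\sum_{e\subset W}\e_e\le C\log L .
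\end{equation}

\noindent{\bf Step 1.} We bound the entropy of one layer. Fix $1\le j<10m$, and
take
\[
r\in[r_j,2r_j],\qquad b\in[r_{j+1}^2/4,\,r_{j+1}^2/2],\qquad|s|\le r_j^2 .
\]
Let $U$ be the set of lattice points of $\U=\U(r,s,b)$, and $\phi=\phi_U$. The
boundary of $\U$ consists of a front face $\Sigma_+$, a back face $\Sigma_-$
and a side $\Sigma_0$. On these, $v\cdot\bf n$ equals $|v|$, $-|v|$ and $0$. By
Lemma~\ref{lem-div} and (\ref{eq-grad}),
\[
|v|\int_{\Sigma_+}\bar\phi\le{\rm Flux}(U)+C\phi[\Sigma_-]
+C\sum_{i\in\{+,-,0\}}\Big(\sqrt{\e[\Sigma_i]\phi[\Sigma_i]}+\e[\Sigma_i]\Big).
\]
By (\ref{eq-path}),
$\phi[\Sigma_+]\le C\int_{\Sigma_+}\bar\phi+C\e[\Sigma_+]$. We can thus absorb
the square root on $\Sigma_+$ into the left side. With (\ref{eq-incr}), we
obtain
\begin{multline}\label{eq-layer}
c\big(H(r,s,b)-H(r,s-1,b)\big)\\
\le{\rm Flux}(U)+C\Big(\e[\partial\U]+\sqrt{\e[\Sigma_0]\phi[\Sigma_0]}
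+\phi[\Sigma_-]\Big).
\end{multline}

\noindent{\bf Step 2.} We average (\ref{eq-layer}) over $r$ and $b$, chosen
uniformly and independently. The edges near $\Sigma_0$ and $\Sigma_-$ are
counted in $\delta_j$, so that $\e[\Sigma_0]$ and $\e[\Sigma_-]$ have mean at
most $C\delta_j/r_j$.

{\it The side.} Each site near $\Sigma_0$ is within a bounded distance of a
site of $\U(r+R,s,b)\setminus\U$. By (\ref{eq-path}) and (\ref{eq-incr}),
\[
\phi[\Sigma_0]\le C\big(H(r+R,s,b)-H(r,s,b)\big)+C\e[\Sigma_0].
\]
The mean of the right side is at most $C(r_{j+1}^2F_{j+1}+\delta_j)/r_j$. By
Cauchy-Schwarz, the square root in (\ref{eq-layer}) has mean at most
\[
C\kappa\sqrt{\delta_jF_{j+1}}+C\delta_j\le
\kappa^{-1}F_{j+1}+C\kappa^3\delta_j .
\]

{\it The back face.} Fix a unit vector $w\perp v$. For $1\le i\le\kappa/8$,
translate the sites near $\Sigma_-$ by a lattice vector
$z_i=5ir_jw-R'v/|v|+O(1)$. For a suitable constant $R'$ and large $L$, these
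translates are disjoint and lie in
$\U(r_{j+1},s,b+2R')\setminus\U(r_{j+1},s,b)$. Join each site $z$ to $z+z_i$ by
the translate of a fixed path, of length at most $Cr_{j+1}$, which follows the
segment $[0,z_i]$. For a given $i$, each edge is used at most $Cr_{j+1}$ times.
We sum (\ref{eq-path}) over $z$, average over $i$, and use (\ref{eq-incr}) and
the monotonicity of $\phi_U$ in $U$:
\[
\phi[\Sigma_-]\le\frac C\kappa\big(H(r_{j+1},s,b+2R')-H(r_{j+1},s,b)\big)
+Cr_{j+1}^2{\sum_e}'\e_e .
\]
The last sum runs over the edges of ${\cal T}_{j+1}$ near
$\{x_\parallel=-b\}$. Hence the mean of $\phi[\Sigma_-]$ is at most
$C\kappa^{-1}F_{j+1}+C\delta_j$.

Now take an integer $n\in[L,r_j^2]$, and sum (\ref{eq-layer}) over the integers
$s\in[-n,n]$. The increments add up to $H(r,n,b)-H(r,-n-1,b)$, which is at
least $H(r_j,n,n)$ by superadditivity. The terms $\e[\Sigma_+]$ add up to at
most $C\log L$. By Lemma~\ref{lem-bal}, the fluxes add up to at most
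$n(K-K'+o(1))$. Thus, uniformly in $j$ and $n$,
\begin{equation}\label{eq-main}
c\,\frac{H(r_j,n,n)}n+(K'-K)\le\frac C\kappa F_{j+1}+C\kappa^3\delta_j+o(1).
\end{equation}

\noindent{\bf Step 3.} We iterate. Take $n=r_j^2$ in (\ref{eq-main}), and fix
$\kappa$ so large that
\[
F_j\le\kappa^{-5/6}F_{j+1}+C\kappa^3\delta_j+o(1),\qquad 1\le j<10m .
\]
By (f), and since $d\ge3$, $F_{10m}\le Cr_{10m}^{2/d}\log L\le CL^{22/3}\log L$.
For $j\le m+1$, the iteration multiplies this term by at most
$\kappa^{-5(9m-1)/6}=O(L^{-15/2})$, and it disappears. With (\ref{eq-delta}),
we obtain $\sum_{j=1}^{m+1}F_j=o(m)$. Hence there is $j\in[1,m]$, depending on
$L$, with $F_{j+1}+\delta_j=o(1)$.

We use (\ref{eq-main}) with this $j$ and $n=L$. First, $K'=K$, and so $K^*=K$.
Second, $H(L,L,L)=o(L)$. If $B$ depends on the sites of the ball of radius $L$
and $\nu(B)\le\ex^{-\e L}$, the entropy inequality gives
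$\tilde\mu(B)\le(H(L,L,L)+\log2)/(\e L)=o(1)$. By (a), $\mu(B)=o(1)$ as well.
This ball contains $\Lambda_{L/\sqrt d}$, so (\ref{eq-key}) follows. \qed

\begin{corollary}\label{cor-good}
$I_\rho$ is convex, has compact level sets, and vanishes only at $\nu$.
\end{corollary}
\begin{proof}
Both $I$ and $\Mr$ are convex. If $I_\rho(\mu)<\infty$, there is a stationary
flow with $K=K^*=I(\mu)$, and $D(\mu)\le4I(\mu)$ by (\ref{eq-DK}). Compactness
now follows from Lemma~\ref{lem-comp}. If $I_\rho(\mu)=0$, then $a_\mu=0$ by
(\ref{eq-sob}), so that $\mu=\nu$. Finally, the flow $\gamma p_e\nu$ shows that
$I(\nu)=0$.
\end{proof}

\section{The principal eigenvalue: Proof of Theorem~\ref{th-dir}.}
\label{sec-dir}
\subsection{Upper bound.}\label{sec-upper}
In view of Section~\ref{sec-glue}, we let the potential and the kernel depend
on time. Fix positive numbers $\alpha_1,\dots,\alpha_k$ and $c_0$, and bounded
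local functions $V_1,\dots,V_k$. Let $n\le N$, and let $q_1,\dots,q_k$ be
kernels with $q_i\ge c_0p$, and $q_i=p$ on the edges of $\Lambda_n$. Let
$\varphi,\psi$ be functions on $\N^{\Lambda_N}$, bounded above and below by
positive constants, with $\|\varphi\|=\|\psi\|=1$. We set
\begin{equation}\label{eq-Z}
Z=\big\langle\varphi,\ \ex^{\alpha_1T(\LL_N^{q_1}+V_1)}\cdots
\ex^{\alpha_kT(\LL_N^{q_k}+V_k)}\psi\big\rangle .
\end{equation}
Time runs through $k$ consecutive intervals of lengths $\alpha_iT$, and $q,V$
denote the current kernel and potential. Let $u_t$ solve
$-\partial_tu=(\LL_N^q+V)u$ with final value $\psi$. Let $u_t^*$ solve
$\partial_tu^*=((\LL_N^q)^*+V)u^*$ with initial value $\varphi$. The law at
time $t$ of the tilted process, and its flow, are
\[
\mu^t=Z^{-1}u_t^*u_t\,\nu,\qquad
J_e^t=Z^{-1}\gamma q_e\,(\An_xu^*_t)(\An_yu_t)\,\nu .
\]
Clearly $\mu^t\in\Mr$. By (\ref{eq-form}),
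$\frac d{dt}\mu^t(F)=\sum_eJ_e^t(\nabla_eF)$ for bounded $F$ on
$\N^{\Lambda_N}$. Let $K_t,K_t^*$ be the costs of $J^t$, computed with $q$ in
place of $p$. A direct computation gives
\[
\frac d{dt}\mu^t(\log u_t)=K_t-\mu^t(V),\qquad
\frac d{dt}\mu^t(\log u^*_t)=\mu^t(V)-K_t^* .
\]
At the final time, $\mu^t(\log(u_t^*/u_t))-\log Z$ is the entropy of $\mu^t$
relative to $\psi^2\nu$, and so is non-negative. Similarly,
$\mu^0(\log(u_0/u_0^*))\ge\log Z$. Therefore
\begin{equation}\label{eq-upper}
\log Z\le\int\Big(\mu^t(V)-\frac{K_t+K_t^*}2\Big)dt .
\end{equation}
We denote by $\cal R$ the part of $\int(K_t+K_t^*)dt$ due to the edges not
contained in $\Lambda_n$.

\begin{lemma}\label{lem-upper}
As $T$ and $n$ tend to infinity, uniformly in $N,q_i,\varphi,\psi$,
\[
\frac1T\Big(\log Z+\frac{\cal R}4\Big)\le\sum_i\alpha_i\Psi(V_i)+o(1).
\]
\end{lemma}
\begin{proof}
Consider any sequence of data. By (\ref{eq-upper}), we may assume that
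$T^{-1}\int(K_t+K_t^*)dt$ is bounded. Average $\mu^t$ and $J^t$ over the $i$-th
interval. By convexity, (\ref{eq-DK}) and $q_i\ge c_0p$, Lemma~\ref{lem-comp}
applies to these averages with the boxes $\Lambda_n$. Along a subsequence, we
obtain limits $\mu^{(i)}\in\Mr$, and the upper limit of the left side is at
most
\[
\sum_i\alpha_i\Big(\mu^{(i)}(V_i)-\frac{I(\mu^{(i)})+I^*(\mu^{(i)})}2\Big).
\]
We conclude since $I=I^*$ on $\Mr$.
\end{proof}

Take $k=1$, $q_1=p$ and the potential $V-\beta1_\A$ with $\beta>0$, and let
$N\to\infty$ with $\varphi,\psi$ fixed. Since $\bar S_T$ is a positive
operator, we obtain $\limsup T^{-1}\log\|\bar S_T\|\le\Psi(V-\beta1_\A)$. By
Corollary~\ref{cor-good}, the right side decreases to the supremum in
(\ref{eq-dir}) as $\beta\to\infty$.

\subsection{Lower bound.}
Let $\mu\in\Mr$ with $\mu(\A)=0$ and $\lambda_0:=\mu(V)-I(\mu)>-\infty$. Fix
$\e>0$, and set $u_t=\ex^{t(\LL_N+V-\beta1_\A)}1$. The function $\log u_t$ is
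bounded and local. By the definition of $I$,
\[
\frac d{dt}\mu(\log u_t)\ge\lambda_0-
\mu\Big(\frac{|(\LL-\LL_N)u_t|}{u_t}\Big).
\]
Here $(\LL-\LL_N)u=\sum_{e:\,x\notin\Lambda_N}p_e(g_x-\gamma)(\An_yu-u)$. By
(\ref{eq-lip}) and (\ref{eq-sob}), the error vanishes as $N\to\infty$, for
fixed $\beta$ and $t\le T$. Thus $\mu(\log u_T)\ge T(\lambda_0-\e)$ for large
$N$. Since $\log u_T\le T\|V\|_\infty$, there is $c>0$, independent of $T$ and
$\beta$, such that
\[
\mu\big(u_T\ge\ex^{T(\lambda_0-2\e)}\big)\ge2c .
\]
Let $L=\lceil C_0T\rceil$ and $\bar u=E_\nu[u_T|\FF_{\Lambda_L}]$. By
(\ref{eq-lip}), $\mu(|u_T-\bar u|)\le C\ex^{CT-L/2}$, uniformly in $N$ and
$\beta$. Hence, if $C_0$ and $T$ are large, the event
\[
B=\big\{2\bar u\ge\ex^{T(\lambda_0-2\e)}\big\}\in\FF_{\Lambda_L}
\]
has $\mu(B)\ge c$. By Theorem~\ref{th-key}, $\nu(B)\ge\ex^{-\e T}$ for all $T$
beyond a threshold independent of $N$ and $\beta$. Thus
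$2\nu(u_T)=2\nu(\bar u)\ge\ex^{T(\lambda_0-3\e)}$. Letting $N$ and then $\beta$
tend to infinity, we get the same bound for $2\nu(\bar S_T1)$. This proves
(\ref{eq-dir}). The positivity of $\lambda(\rho)$ follows from
Corollary~\ref{cor-good}, since $\nu(\A)>0$. \qed

\section{Successive deviations.}\label{sec-glue}
By Theorem~\ref{th-dir} and (\ref{eq-cone}), for each bounded local $V$ there
is $C_V\ge1$ such that
\begin{equation}\label{eq-one}
\log\big\langle1,\ex^{t(\LL_N+V)}1\big\rangle=t\Psi(V)+o(t)
\qquad\text{whenever }N\ge C_Vt .
\end{equation}
In this section we show that these exponents add up.

\begin{proposition}\label{prop-glue}
If $N=N(T)$ satisfies $\max_iC_{V_i}\alpha_iT\le N\le T^2$, then
\[
\lim_{T\to\infty}\frac1T\log\big\langle1,\ex^{\alpha_1T(\LL_N+V_1)}\cdots
\ex^{\alpha_kT(\LL_N+V_k)}1\big\rangle=\sum_i\alpha_i\Psi(V_i).
\]
\end{proposition}

\subsection{Sweeping by the drift.}
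Let $\omega$ be a unit vector with $\omega\cdot v>0$. We denote by $\Pi_s$ the
conditional expectation under $\nu$ given the sites of
$U_s=\{x:x\cdot\omega\le s\}$.

\begin{lemma}\label{lem-sweep}
There is $c>0$ such that for all $N$ and all $b,t\ge0$,
\[
\big\|(1-\Pi_{-b})\,\ex^{t\LL_N}\,\Pi_b\big\|\le\ex^{b-ct}.
\]
\end{lemma}
\begin{proof}
Let $u=\ex^{t\LL_N}\psi$, where $\psi=\Pi_b\psi$ is bounded. Set
$\beta_x=\An_xu-u$, and
\[
\e_e=\|\beta_y-\beta_x\|^2,\qquad\phi_s(x)=\|\Pi_s\beta_x\|^2,\qquad
Y_s=\|u-\Pi_su\|^2 .
\]
Since $p$ is balanced, we may replace $\An_x\varphi$ by $\An_x\varphi-\varphi$
in (\ref{eq-form}). This gives $\frac d{dt}\|u\|^2=-\gamma\sum_ep_e\e_e$, and
\[
\frac d{dt}\|\Pi_su\|^2
=2\gamma\sum_{e:\,x\in U_s}p_e\langle\Pi_s\beta_x,\Pi_s(\beta_y-\beta_x)\rangle
\ge\gamma\sum_{e:\,x\in U_s}p_e\big(\phi_s(y)-\phi_s(x)-\e_e\big).
\]
The terms in $\phi_s$ add up to
$\gamma\sum_ep_e(1_{U_s}(x)-1_{U_s}(y))\phi_s(y)$. Also,
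$|\phi_s(y)^{1/2}-\phi_s(x)^{1/2}|\le\e_e^{1/2}$. We apply Lemma~\ref{lem-div}
as for the front face in (\ref{eq-layer}). With
$\Sigma_s=\{x\cdot\omega=s\}$, we get
\[
\frac{dY_s}{dt}\le-\gamma\sum_{e:\,x\notin U_s}p_e\e_e+C\e[\Sigma_s]
-c\,\phi_s[\Sigma_s].
\]
By Lemma~\ref{lem-site}(i) and tensorization,
$Y_{s-1}-Y_s\le C\phi_s[\Sigma_s]$. Integrate over $s\in\R$ against
$\ex^{\vartheta s}$. For small $\vartheta\in(0,1]$, the first term gains a
factor $1/\vartheta$ and absorbs the second. Hence
${\cal Y}=\int\ex^{\vartheta s}Y_s\,ds$ satisfies
${\cal Y}'\le-c(\ex^\vartheta-1)\cal Y$. We conclude since
$\vartheta{\cal Y}(0)\le\ex^{\vartheta b}\|\psi\|^2$ and
$\vartheta{\cal Y}(t)\ge\ex^{-\vartheta b}Y_{-b}$.
\end{proof}

\subsection{Changing the kernel far from the origin.}
Let $\bar p$ be a positive function on the support of $p$, with
$\sum_zz\bar p(z)=v$. There is a finitely supported, real, balanced function
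$\Gamma$ on the edges such that
\[
\sum_x\Gamma_{(x,x+z)}=\bar p(z)-p(z)\qquad\text{for all }z .
\]
Indeed, an integer solution of $\sum_zn_zz=0$ is realized by a closed path, and
the integer solutions span the real ones. Let $\chi:\R^d\to[0,1]$ be Lipschitz
and vanish near $0$. For $\sigma\in[0,1]$, set
\[
q^\sigma_e=p_e+\sigma\sum_{z\in\Z^d}\chi(z/T)\,\Gamma_{e-z}
=p_e+\sigma\chi(x/T)(\bar p_e-p_e)+O(1/T).
\]
For large $T$, this is a kernel bounded below by $c_0p$. It equals $p$ in
$\Lambda_n$, where $n=\lfloor\sqrt T\rfloor$. Let $Z_\sigma$ be given by
(\ref{eq-Z}) with $\varphi=\psi=1$ and $N\ge n$, using $q^\sigma$ on some of
the intervals and $p$ on the others.

\begin{lemma}\label{lem-change}
The relation $\log Z_\sigma=T\sum_i\alpha_i\Psi(V_i)+o(T)$ holds for $\sigma=0$
if and only if it holds for $\sigma=1$.
\end{lemma}
\begin{proof}
With the notation of Section~\ref{sec-upper}, let
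$j_e=(\An_xu_t^*)(\An_yu_t)/Z_\sigma$ and $f_x=\An_x(u_t^*u_t)/Z_\sigma$. By
Duhamel's formula and (\ref{eq-form}),
\[
\frac d{d\sigma}\log Z_\sigma=\gamma\int dt\sum_z\chi(z/T)\,
\nu\Big(\sum_e\Gamma_{e-z}(j_e-f_x)\Big),
\]
where $t$ runs over the intervals using $q^\sigma$. Fix a finite connected set
of edges $\cal S$ containing the support of $\Gamma$. We claim that, pointwise,
\[
\Big|\sum_e\Gamma_e(j_e-f_x)\Big|\le CX,\quad\text{where}\quad
X=\sum_{e\in\cal S}\big(\sqrt{j_e}-\sqrt{f_x}\big)^2
+\big(\sqrt{j_e}-\sqrt{f_y}\big)^2 .
\]
By homogeneity, assume that the largest of the numbers $j_e,f_x,f_y$,
$e\in\cal S$, equals $1$. Only the case of small $X$ needs a proof. All these
numbers are then $1+O(\sqrt X)$, so that
$j_e-f_x=\log(j_e/f_x)+O(X)=\nabla_e\log u_t+O(X)$. The gradients cancel
because $\Gamma$ is balanced, and the claim follows.

The claim holds for the translates of $\Gamma$ too. Since $\hh^2\le\E$ and
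$q^\sigma\ge c_0p$, we obtain $|\frac d{d\sigma}\log Z_\sigma|\le C\cal R$. By
Lemma~\ref{lem-upper}, there is $\e_T\to0$ such that
\[
y(\sigma):=T\sum_i\alpha_i\Psi(V_i)+T\e_T-\log Z_\sigma\ge{\cal R}/4
\qquad\text{for all }\sigma .
\]
Thus $|y'|\le Cy$, and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-glue}.}
By Carath\'eodory's theorem, $v=\sum_zzp_0(z)$, where $p_0\ge0$ is carried by
linearly independent vectors of the support of $p$. Choose the unit vector
$\omega$ with $\omega\cdot z>0$ for these vectors.

Fix $\delta>0$, and let $P=\ex^{\delta T\LL_N}$. By Lemma~\ref{lem-sweep}, we
can fix $\delta'>0$ such that, with $b=3\delta'T$,
\begin{equation}\label{eq-wait}
\|(1-\Pi_{-b})P\,\Pi_b\|\le\ex^{-\delta'T}.
\end{equation}
Choose $\chi$ equal to $1$ on $\{|x\cdot\omega|\ge\delta'\}$, and
$\bar p=\e p+(1-\e)p_0$ with $\e=\ex^{-\vartheta R_0}$. Here $R_0$ is the range
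of $p$, and $\vartheta$ is a large constant. With the corresponding kernel
$q^1$, set
\[
B_i=\ex^{\alpha_iT(\LL_N^{q^1}+V_i)},\qquad z_i=\nu(B_i1).
\]
By (\ref{eq-one}) and Lemmas~\ref{lem-change} and~\ref{lem-upper},
\begin{equation}\label{eq-Bi}
\log z_i=\alpha_iT\Psi(V_i)+o(T),\qquad\|B_i\|\le z_i\,\ex^{o(T)} .
\end{equation}

\noindent{\bf Step 1.} We show that information hardly travels against the
drift. Let $w_x=\exp(-\vartheta(x\cdot\omega-2\delta'T)_+)$. If $w_y>w_x$, then
$q^1_e=\e p_e$ and $w_y\le w_x/\e$. Hence, for large $T$,
Lemma~\ref{lem-couple} applies with $\Theta$ independent of $\vartheta$. We sum
its bound over the sites of $\Lambda_N\setminus U_b$, of which there are
$O(T^{2d})$. For any given $Q$, we can thus choose $\vartheta$ so that, for
large $T$,
\begin{equation}\label{eq-side}
\|(1-\Pi_b)B_i\psi\|\le\ex^{-QT}\|\psi\|_\infty
\qquad\text{whenever }\psi=\Pi_{-b}\psi .
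\end{equation}
The same argument applies to the adjoint and to $-\omega$. It shows that
$B_i^*1$ is within $\ex^{-QT}$ of its conditional expectation given the sites
outside $U_{-b}$. By independence,
\begin{equation}\label{eq-ind}
|\nu(B_i\psi)-z_i\,\nu(\psi)|\le\ex^{-QT}\|\psi\|_\infty
\qquad\text{whenever }\psi=\Pi_{-b}\psi .
\end{equation}
We take $Q=1+2\sum_i\alpha_i\|V_i\|_\infty$.

\noindent{\bf Step 2.} We factorize $\nu(B_1PB_2\cdots PB_k1)$. Set $\psi_k=1$
and $\psi_{i-1}=\Pi_{-b}PB_i\psi_i$. By (\ref{eq-wait}) and (\ref{eq-side}),
\[
\|PB_i\psi_i-\psi_{i-1}\|\le\ex^{-\delta'T}\prod_{j\ge i}\|B_j\|
+\ex^{-QT}\|\psi_i\|_\infty .
\]
With (\ref{eq-Bi}), this gives
$\nu(B_1PB_2\cdots PB_k1)=\nu(B_1\psi_1)+o(z_1\cdots z_k)$. Since
$\nu(\psi_{i-1})=\nu(B_i\psi_i)$, repeated use of (\ref{eq-ind}) yields
\[
\nu(B_1PB_2\cdots PB_k1)=(1+o(1))\,z_1\cdots z_k .
\]
As $\Psi(0)=0$, Lemma~\ref{lem-change} allows us to return from $q^1$ to $p$ in
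this product. Finally, removing the waiting intervals changes the additive
functional in the exponent by at most $C\delta T$, and $\delta$ is arbitrary.
\qed

\section{Proofs of Theorems~\ref{th-ldp} and~\ref{th-fin}.}\label{sec-ldp}
\noindent{\bf Proof of Theorem~\ref{th-ldp}.}
The properties of $I_\rho$ are in Corollary~\ref{cor-good}. By convex duality,
$I_\rho(\mu)=\sup_V\{\mu(V)-\Psi(V)\}$ over the bounded local functions, which
generate the weak topology.

\noindent{\bf Step 1.} We prove the upper bound. For compact sets, it follows
from Theorem~\ref{th-dir} and Chebyshev's inequality
\cite[Theorem 4.5.3]{dz}. It remains to check exponential tightness. Apply
(\ref{eq-upper}) to $V=\e(g_x\wedge m)$. By (\ref{eq-sob}) and (\ref{eq-DK}),
the integrand is bounded above by a constant when $\e$ is small. Letting $N$
and $m$ tend to infinity, we get $E_\nu\exp(\e t\pi_t(g_x))\le\ex^{Ct}$ for all
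$x$. By Jensen's inequality, the same bound holds for $G=\sum_xw_xg_x$, where
$w>0$ and $\sum w_x=1$. The sets $\{\mu:\mu(G)\le m\}$ are compact, so $\pi_t$
is exponentially tight.

\noindent{\bf Step 2.} We prove the lower bound. Let $\bf V$ be a vector of
finitely many bounded local functions. Let $h(\zeta)=\Psi(\zeta\cdot{\bf V})$,
with Legendre transform $h^*$. Since $h^*(\mu({\bf V}))\le I_\rho(\mu)$, it is
enough to show that for every $a$ and every $\e>0$,
\begin{equation}\label{eq-low}
\liminf_{T\to\infty}\frac1T\log P_\nu\big(|\pi_T({\bf V})-a|<\e\big)\ge-h^*(a).
\end{equation}

Let $\zeta_1,\dots,\zeta_k$ be points where $h$ is differentiable, with
gradients $a_1,\dots,a_k$. Divide $[0,T]$ into intervals of lengths
$\alpha_iT$, and let $X_i$ be the integral of ${\bf V}(\eta_t)/T$ over the
$i$-th interval. By Proposition~\ref{prop-glue} with $N=\lfloor T^2\rfloor$,
and (\ref{eq-cone}),
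\[
\frac1T\log E_\nu\exp\Big(T\sum_i\zeta'_i\cdot X_i\Big)\longrightarrow
\sum_i\alpha_ih(\zeta_i')\qquad\text{for all }(\zeta_i').
\]
This limit is differentiable at $(\zeta_i)$. By Chebyshev's inequality, $(X_i)$
converges to $(\alpha_ia_i)$ in probability under the law tilted by
$(\zeta_i)$. Undoing the tilt, we obtain the lower bound
$-\sum\alpha_ih^*(a_i)$ for every neighborhood of $\sum\alpha_ia_i$.

It suffices to prove (\ref{eq-low}) for $a$ in the relative interior of the
domain of $h^*$. Then $a$ is a subgradient of $h$ at some point $\zeta$. As $h$
is finite and convex, $a$ is a convex combination of limits of gradients taken
at points tending to $\zeta$ \cite[Theorem 25.6]{rock}. Along these points,
\[
\sum_i\alpha_ih^*(a_i)=\sum_i\alpha_i\big(\zeta_i\cdot a_i-h(\zeta_i)\big)
\longrightarrow\zeta\cdot a-h(\zeta)=h^*(a),
\]
and (\ref{eq-low}) follows. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{th-fin}.}
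Lemma~\ref{lem-upper} gives $\limsup\Psi_N(V)\le\Psi(V)$. For the converse, fix
$k$, and let $t=kN/C_V$, $B=\ex^{t(\LL_N+V)}$ and $z=\nu(B1)$. By
Proposition~\ref{prop-glue} and Lemma~\ref{lem-upper},
\[
\log z=t\Psi(V)+o(N),\qquad\|B\|\le z\,\ex^{o(N)} .
\]
Take $b=2\sqrt d\,N$ in Lemma~\ref{lem-sweep}. There is $C_1$, independent of
$k$, such that $P=\ex^{C_1N\LL_N}$ satisfies
$\|P\psi-\nu(\psi)\|\le\ex^{-N}\|\psi\|$. Hence, for large $N$, the operator
$PB$ preserves the cone
\[
\{\psi:\ \|\psi-\nu(\psi)\|\le\ex^{-N/2}\nu(\psi)\},
\]
and multiplies $\nu(\psi)$ by at least $z/2$ there. Thus
$\nu((PB)^m1)\ge(z/2)^m$ for all $m$, which implies
\[
\Psi_N(V)\ge\frac{\log(z/2)-C_1N\|V\|_\infty}{t+C_1N}.
\]
We let $N$ and then $k$ tend to infinity. \qed

\section{Appendix}
We prove here the one-site inequalities used above. When $\theta$ is a Poisson
law and $M=\infty$, (iii) is due to Wu \cite{wu}. We write
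$\Ent_\theta(f)=\theta(f\log f)-\theta(f)\log\theta(f)$.

\begin{lemma}\label{lem-site}
There is a constant $C$, depending only on $g$ and $\gamma$, such that the
following hold.
\begin{itemize}
\item[(i)] For bounded $f$,
${\rm Var}_\theta(f)\le C\sum_k\theta(k)(f(k+1)-f(k))^2$.
\item[(ii)] If $f\ge0$ and $\theta(f)=1$, then
$\ell(\theta(fg)/\gamma)\le C\,\Ent_\theta(f)$.
\item[(iii)] If $M\ge8$, and $f\ge0$ is constant on $[M,\infty)$, then
$\Ent_\theta(f)\le C\,\E_M\big(f(\cdot+1)\theta\,\big|\,f\theta\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $g(k)\asymp k$, we have $\theta(k+1)\le C\theta(k)/(k+1)$ and
$\log(1/\theta(k))\le C(k+1)\log(k+2)$.

(i) Assume $f(0)=0$, and let $s_k=\theta(k)f(k)^2$. Then
\[
s_{k+1}\le\frac C{k+1}\Big(s_k+\theta(k)(f(k+1)-f(k))^2\Big).
\]
We iterate this up to an index beyond which $C/(k+1)\le1/2$, and sum it from
there on.

(ii) Let $u=\theta(fg)$. For every $s$,
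$\Ent_\theta(f)\ge s(u-\gamma)-\log\theta(\ex^{s(g-\gamma)})$. The logarithm is
at most $Cs^2$ for $|s|\le1$, which gives the bound $c(u-\gamma)^2$ for bounded
$u$. It is at most $C\ex^{\Delta s}$ for $s\ge0$, and $s=(\log u)/\Delta$ gives
the bound $cu\log u$ for large $u$.

(iii) Assume $\theta(f)=1$. Let $a=f(k+1)$, $b=f(k)$ and
$\lambda_k=b\,\ell_M(a/b)$. We claim that for $k\ge16$,
\begin{equation}\label{eq-site}
\ell(a)\le Ck\lambda_k+Ck^{3/4}\ell(b).
\end{equation}
Suppose first that $a\le b\sqrt k$. If $b\le4$, then by (\ref{eq-lM}),
\[
\ell(a)\le C(\sqrt a-1)^2\log k\le C(\lambda_k+\ell(b))\log k .
\]
If $b>4$, then $\ell(a)\le C\ell(b)\sqrt k\log k$. Suppose now that
$a>b\sqrt k$. Then $k<M$, so that $\lambda_k\ge ca\log k$. If $a\le1$, then
$\ell(a)\le\ell(b)$. If $a>1$, then
$\ell(a)\le a\log(1/\theta(k+1))\le Ck\lambda_k$. This proves (\ref{eq-site}).

Set $s_k=\theta(k)\ell(f(k))$, so that $\Ent_\theta(f)=\sum s_k<\infty$. By
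(\ref{eq-site}), $s_{k+1}\le C\theta(k)\lambda_k+s_k/2$ for $k$ larger than a
constant $k_0$. Hence
\[
\Ent_\theta(f)\le C\sum_k\theta(k)\lambda_k+C\sum_{k\le k_0+1}s_k .
\]
In the last sum, $f(k)\le1/\theta(k)$ is bounded. This sum is thus at most
$C\theta((\sqrt f-1)^2)\le2C\,{\rm Var}_\theta(\sqrt f)$, and we conclude with
(i) and (\ref{eq-lM}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{andjel} E. Andjel. Invariant measures for the zero range process.
{\it Ann. Probab.} 10 (1982).
\bibitem{as} A. Asselah. On the Dirichlet problem for asymmetric zero-range
process on increasing domains. arXiv:math/0309181 (2003).
\bibitem{ac} A. Asselah, F. Castell. Existence of quasi-stationary measures for
asymmetric attractive particle systems on $\Z^d$. {\it Ann. Appl. Probab.} 13
(2003).
\bibitem{af} A. Asselah, P. A. Ferrari. Hitting times for independent random
walks on $\Z^d$. {\it Ann. Probab.} 34 (2006).
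\bibitem{babenko} K. I. Babenko. On stationary solutions of the problem of flow
past a body of a viscous incompressible fluid. {\it Math. USSR Sb.} 20 (1973).
\bibitem{bfg} L. Bertini, A. Faggionato, D. Gabrielli. Large deviations of the
empirical flow for continuous time Markov chains. {\it Ann. Inst. H. Poincar\'e
Probab. Statist.} 51 (2015).
\bibitem{cll} C.-C. Chang, C. Landim, T.-Y. Lee. Occupation time large
deviations of two-dimensional symmetric simple exclusion process. {\it Ann.
Probab.} 32 (2004).
\bibitem{cg} J. T. Cox, D. Griffeath. Large deviations for Poisson systems of
independent random walks. {\it Z. Wahrsch. Verw. Gebiete} 66 (1984).
\bibitem{davies} E. B. Davies. Heat kernel bounds, conservation of probability
and the Feller property. {\it J. Anal. Math.} 58 (1992).
\bibitem{dz} A. Dembo, O. Zeitouni. {\it Large Deviations Techniques and
Applications.} 2nd ed., Springer, 1998.
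\bibitem{dv} M. D. Donsker, S. R. S. Varadhan. Asymptotic evaluation of certain
Markov process expectations for large time, I. {\it Comm. Pure Appl. Math.} 28
(1975).
\bibitem{dv87} M. D. Donsker, S. R. S. Varadhan. Large deviations for
noninteracting infinite-particle systems. {\it J. Statist. Phys.} 46 (1987).
\bibitem{fan} K. Fan. Minimax theorems. {\it Proc. Nat. Acad. Sci. USA} 39
(1953).
\bibitem{hesa} J. Hermon, J. Salez. A version of Aldous' spectral-gap
conjecture for the zero range process. {\it Ann. Appl. Probab.} 29 (2019).
\bibitem{hs} R. Holley, D. Stroock. In one and two dimensions, every stationary
measure for a stochastic Ising model is a Gibbs state. {\it Comm. Math. Phys.}
55 (1977).
\bibitem{landim} C. Landim. Occupation time large deviations for the symmetric
simple exclusion process. {\it Ann. Probab.} 20 (1992).
\bibitem{lee} T.-Y. Lee. Large deviations for noninteracting infinite particle
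systems. {\it Ann. Probab.} 16 (1988).
\bibitem{liggett} T. M. Liggett. An infinite particle system with zero range
interactions. {\it Ann. Probab.} 1 (1973).
\bibitem{rock} R. T. Rockafellar. {\it Convex Analysis.} Princeton University
Press, 1970.
\bibitem{st} I. Seo, K. Tsunoda. Large deviations for additive functionals of
one-dimensional zero-range processes. arXiv:2610.12814 (2026).
\bibitem{wu} L. Wu. A new modified logarithmic Sobolev inequality for Poisson
point processes and several applications. {\it Probab. Theory Related Fields}
118 (2000).
\end{thebibliography}

\end{document}
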